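# End-points and classification of Lyapunov plateaus in families of piecewise linear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the families of piecewise linear maps with slopes $1$ and $-s$ whose Lyapunov exponent is known to have plateaus. For every $s>1$ we show that each end-point of a plateau lies in $\mathbb Q(s)$, and that the discontinuity there has a finite orbit from at least one side. If $s$ is at least the golden mean, the maps at the end-points are Markov, and the plateaus of the Lyapunov exponent coincide with those of the topological entropy. For integer slopes we determine all plateaus. For a two-parameter family of quadratic slopes we find an exact plateau, which for the golden mean is $1+\sqrt5<\beta<2\sqrt5$.

## 1. Introduction

The population model of Varley, Gradwell and Hassell becomes, in logarithmic coordinates, the map
$$
T(x)=\begin{cases}x+2,& x\le 0,\\ \beta-sx,& x>0,\end{cases}\qquad s>1. \tag{1}
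$$
Botella-Soler, Oteo, Ros and Glendinning [1] proved that its Lyapunov exponent is constant for $s=2$, $2<\beta<9/2$, and for $s=\phi=(1+\sqrt5)/2$, $2\phi<\beta<4$. They obtained similar intervals for the topological entropy. They conjectured that the entropy is constant on every Lyapunov plateau, and asked what characterizes the end-points.

Bruin, Carminati, Marmi and Profeti [2] explained the phenomenon by *matching*, the merging of the two orbits of the discontinuity with equal derivatives. Both quantities are monotone on a matching interval, and constant if the matching is *neutral*, meaning that the two orbits take the same time to merge. For integer $s$ they proved constancy on certain larger intervals, the *neutral tuning windows*. One of these is $2\le\beta\le5$ for $s=2$. By a different method, Cosper and Misiurewicz [3] found intervals of constant topological entropy for a large set of pairs of slopes.

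These results give sufficient conditions for constancy. Here we describe an arbitrary plateau, without assuming matching, and determine where it stops. By a *plateau* we mean a maximal open interval on which the Lyapunov exponent is constant. We prove the following.

- The topological entropy is constant on every plateau, as conjectured in [1]. For $s\ge\phi$ the two quantities have exactly the same plateaus (Theorem 1).
- Every end-point of a plateau lies in $\mathbb Q(s)$. For $s\ge\phi$ the map at an end-point is Markov (Theorem 2).
- For integer $s$, the plateaus are exactly the maximal neutral tuning windows (Theorem 3). To our knowledge it was open whether other plateaus exist. The analogous classification for $\alpha$-continued fractions is due to Carminati and Tiozzo [4].
- For $s^2=ks+l$ with integers $k,l\ge1$, $l\ne k+1$, we give a plateau with both end-points in closed form (Theorem 4).

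Our main tool is a continuous function whose distributional derivative is an infinite Birkhoff sum. Such functions are studied for a single map by Grotta-Ragazzo and Smania [5]. We show that one function serves for a whole plateau, and then examine its translation symmetries.

Section 2 constructs this function, and Section 3 treats the topological entropy. Section 4 deals with end-points. Section 5 states the explicit results, which are proved in Appendices A and B. Section 6 lists what remains open.

## 2. Lyapunov exponent

The substitution $x\mapsto\frac12\left(x-\frac{\beta}{1+s}\right)$ turns (1) into
$$
f_c(x)=\begin{cases}Lx=x+1,& x\le c,\\ Rx=-sx,& x>c,\end{cases}\qquad c=-\frac{\beta}{2(1+s)}. \tag{2}
$$
Now only the discontinuity depends on the parameter.

A word $w=\sigma_1\dots\sigma_n$ in $L,R$ is applied from left to right. We write $|w|$ for its length, $w_j$ for its prefix of length $j$, and $r(w)$ for the number of its letters $R$. It defines an affine map of slope $(-s)^{r(w)}$. Let $r_n(x,c)$ be the number of letters $R$ among the first $n$ letters of the $f_c$-itinerary of $x$.

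For $M\ge\max(c+1,-sc)$ the interval $X=[-sM,M]$ is invariant, and runs of $L$ in $X$ have bounded length. So $r_n$ grows at least linearly, uniformly for bounded $x$ and $c$.

The map $f_c$ is Lebesgue ergodic and has a unique invariant probability density $\rho$ [2, Section 3], which has bounded variation [6]. Its Lyapunov exponent is
$$
\lambda(c)=\theta(c)\ln s,\qquad \theta(c)=\int_c^\infty\rho\,dx>0,
$$
and $r_n(x,c)/n\to\theta(c)$ for almost every $x$. For large $|c|$, a typical orbit eventually consists of blocks of at most two letters $R$, separated by runs of $L$ of length comparable to $|c|$. Hence $\theta(c)\to0$ as $|c|\to\infty$, and plateaus are bounded.

### 2.1. A functional equation

We consider the pair of equations
$$
F(x)=a_\sigma(x)+m_\sigma F(\sigma x),\qquad \sigma\in\{L,R\}, \tag{3}
$$
for two kinds of data:
$$
a_L=p_Lx,\quad a_R=p_Rx,\quad m_L=1,\quad m_R=-1/s; \tag{4}
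$$
$$
a_L=1,\quad a_R=-1,\quad m_L=t,\quad m_R=-t\qquad(0<t<1). \tag{5}
$$
A *solution at $c$* is a continuous function on $\mathbb R$ satisfying the $L$-equation on $(-\infty,c]$ and the $R$-equation on $[c,\infty)$. Iteration along the itinerary $\sigma_1\sigma_2\dots$ of $x$ gives
$$
F(x)=\sum_{n\ge0}m_{\sigma_1}\cdots m_{\sigma_n}\,a_{\sigma_{n+1}}(f_c^nx), \tag{6}
$$
so a solution is unique.

The series (6) always converges locally uniformly and has one-sided limits. Its jump at $x\ne c$ is $\pm m_{\sigma_1}$ times its jump at $f_cx$. If the jump at $c$ vanishes, then all jumps vanish and the one-sided limits define a solution. Thus a solution exists if and only if (6) has no jump at $c$.

The *defect* of a solution $F$ at $c$ is
$$
E=(a_R+m_R\,F\circ R)-(a_L+m_L\,F\circ L).
$$
We have $E(c)=0$. If $E$ vanishes between $c$ and $c'$, then $F$ is also a solution at $c'$. The next lemma is the converse.

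**Lemma 1.** *If, for fixed data, there is a solution at every $c$ in an interval $J$, then these solutions are equal and their defect vanishes on $J$.*

*Proof.* Let $F,\tilde F$ be the solutions at $c<c'$. Let $E$ be the defect of $F$ and put $D=F-\tilde F$. Then $D=m_LD\circ L+E\mathbf 1_{[c,c']}$ on $(-\infty,c']$, and $D=m_RD\circ R$ on $[c',\infty)$. Therefore, along $f_{c'}$-itineraries,
$$
D(x)=\sum_{n\ge0}m_{\sigma_1}\cdots m_{\sigma_n}(E\mathbf 1_{[c,c']})(f_{c'}^nx),\qquad
E(c')=m_RD(Rc')-m_LD(Lc').
$$

Fix $N$. If $c'$ is close enough to $c$, no word with $1\le|w|\le N$ maps $c'$ into $[c,c']$. This is clear if $w(c)\neq c$. If $w(c)=c$, then $w$ contains an $R$, so $|w(c')-c|\ge s(c'-c)$.

Hence the first $N$ terms of the series for $D(Lc')$ and $D(Rc')$ vanish. Taking $N$ large, we find $\varepsilon>0$ such that
$$
|E(c')|\le\tfrac12\max_{[c,c']}|E|\qquad\text{for } c<c'\le c+\varepsilon .
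$$
Choosing $c'$ where $|E|$ is largest shows that $E=0$ on $[c,c+\varepsilon]$. The same argument applies to the left of $c$. By uniqueness the solution is locally independent of $c\in J$, and $J$ is connected. □

### 2.2. A criterion for plateaus

**Lemma 2.** *The data (4) with $(p_L,p_R)=(-\theta,1-\theta)$ admit a solution at $c$ if and only if $\theta=\theta(c)$.*

*Proof.* Let $F$ be a solution for some $(p_L,p_R)$. Integrate $\rho$ against $dF$ in the Riemann–Stieltjes sense, use (3), and change variables on each branch:
$$
\int\rho\,dF=p_L(1-\theta(c))+p_R\theta(c)+\int\mathcal P\rho\,dF .
$$
Here $\mathcal P$ is the Perron–Frobenius operator. Since $\mathcal P\rho=\rho$, the vector $(p_L,p_R)$ is proportional to $(-\theta(c),1-\theta(c))$. The jump of (6) at $c$ is linear in $(p_L,p_R)\in\mathbb R^2$, so some non-zero vector does admit a solution. Both assertions follow. □

We denote this solution by $H$. Its defect is
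$$
E(x)=x-\tfrac1sH(-sx)-H(x+1).
$$
Lemmas 1 and 2 give the following criterion.

**Lemma 3.** *The largest interval containing $c$ on which $\lambda$ is constant is the connected component of $c$ in $\{E=0\}$.*

*In particular, if $P=(c_1,c_2)$ is a plateau, then $H$ is the same for all $c\in[c_1,c_2]$. It satisfies the $L$-equation on $(-\infty,c_2]$ and the $R$-equation on $[c_1,\infty)$. The defect $E$ vanishes on $P$ and is not affine in any neighbourhood of $c_1$ or of $c_2$.*

## 3. Topological entropy and kneading theory

We use two known facts about the topological entropy $h(c)$. First, it is the growth rate of the variation of the iterates ([7], and [8] for discontinuous maps):
$$
h(c)=\limsup_{n\to\infty}\frac1n\ln\int_Xs^{r_n(x,c)}dx>0. \tag{7}
$$
Second, for the data (5), the series (6) is the Milnor–Thurston kneading series, and its jump at $c$ vanishes when $t=e^{-h(c)}$. See [9], and [1, Section 4] for the present setting.

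**Theorem 1.** *For an open interval $J$ of parameters, consider the statements:*

1. *$\lambda$ is constant on $J$;*
2. *for all $c,c'\in J$, the difference $r_n(x,c)-r_n(x,c')$ is bounded, uniformly in $n$ and for $x$ in any bounded set;*
3. *$h$ is constant on $J$.*

*For every $s>1$, statements 1 and 2 are equivalent and imply 3. For $s\ge\phi$, all three are equivalent.*

The last assertion needs a lemma, which we use again in Section 4. Let $J=(c_1,c_2)$ be bounded, and let $\Lambda\subset\mathbb R$ be a closed set such that
$$
x\in\Lambda\iff Lx\in\Lambda\quad(x<c_2),\qquad x\in\Lambda\iff Rx\in\Lambda\quad(x>c_1). \tag{8}
$$
The components of $\mathbb R\setminus\Lambda$ are called *gaps*.

**Lemma 4.** *Suppose that $\Lambda\ne\mathbb R$.*

*(a) The interval $J$ lies in a single gap $K=(\alpha_-,\alpha_+)$.*

*(b) If $|K|>1$, then $\Lambda\subset\{0\}$.*

*(c) If $|K|\le1$ and $c\in J$, then $f_c$ first returns $(\alpha_-,c)$ and $(c,\alpha_+)$ into $K$ by single words $A=LR\cdots$ and $B=R\cdots$.*

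*(d) If $|K|\le1$ and $s\ge\phi$, then $s\le2$, and for some $c\in J$ we have $A=LRL^i$ and $B=RL^j$ with $i,j\ge0$.*

*Proof.* Let $c\in J$. The $f_c$-images of a bounded open interval remain intervals until one of them contains $c$. This must happen, since otherwise their lengths would be unbounded inside a bounded invariant set. If the interval misses $\Lambda$, so do its images. Hence $c\notin\Lambda$, which gives (a).

The same argument gives (c). The second letter of $A$ is $R$ because $\alpha_-+1\ge\alpha_+$.

If $|K|>1$, then (8) shows that $[c,c+1]$ misses $\Lambda$. Every orbit, except possibly that of $0$, visits $[c,c+1]$. This gives (b).

Finally, $s^{r(A)}(c-\alpha_-)\le|K|$ and $s^{r(B)}(\alpha_+-c)\le|K|$, so
$$
s^{-r(A)}+s^{-r(B)}\ge1 .
$$
For $s\ge\phi$ this forces $r(A)=r(B)=1$ and $s\le2$, unless $s=\phi$ and equality holds throughout. That exception can occur for at most two values of $c$. □

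*Proof of Theorem 1.* Statement 2 implies 1 by the ergodic theorem, and it implies 3 by (7).

Assume 1. Let $c,c'$ lie in a plateau, at distance more than $\delta>0$ from its end-points. Let $w$ be the first $n$ letters of the $f_c$-itinerary of $x$. Put $r=r(w)$ and $Z=[x,x+\delta s^{-r}]$. Each $w_j(Z)$ contains $f_c^jx$ and has length at most $\delta$, so by Lemma 3 the equation for the next letter holds on it. Writing $[H]_Z$ for the slope of the chord of $H$ over $Z$, we obtain
$$
[H]_Z=r-\theta n+[H]_{w(Z)} .
$$
The last term is bounded, because $w(Z)$ has length $\delta$. The same identity holds for $c'$, and $Z$ depends only on $x$ and $r$. Hence there is a constant $C$, uniform for bounded $x$, such that
$$
r_n(x,c)=r_{n'}(x,c')\ \Longrightarrow\ |n-n'|\le C. \tag{9}
$$
Since $r_n$ tends to infinity in steps of $0$ or $1$, this gives 2.

Now assume 3 and $s\ge\phi$. We may take $J$ bounded. By Lemma 1, the data (5) with $t=e^{-h}$ have a common solution $G$ on $J$. No constant satisfies both equations, so $G$ is not constant. Let $\Lambda$ be the set of points at which $G$ is not locally constant. It is non-empty and perfect, hence uncountable, and it satisfies (8).

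We claim that $\Lambda=\mathbb R$. Otherwise take $K,c,A,B$ from Lemma 4(d), and put $Y=[\alpha_+,\alpha_-+1]$. Then $\Lambda\cap[c,c+1]\subset Y$. As orbits of non-zero points visit $[c,c+1]$, the set $\Lambda\cap Y$ is uncountable.

Since $B(c)=Rc+j\in\overline K$, we have $Rc\le c+1$. So the first return of $x\in\Lambda\cap Y$ to $Y$ is $Rx$ plus an integer. Both end-points of $R(Y)$ lie in $\overline K+\mathbb Z$. Hence $R(Y)$ contains every integer translate of $Y$ whose interior it meets. Two such translates would require $s|Y|\ge2|Y|+|K|$, which contradicts $s\le2$.

Apart from the countably many orbits that hit $\partial Y$, the return map on $\Lambda\cap Y$ is therefore a single expanding affine map. Such a map has only one bounded orbit. This contradiction proves the claim.

It follows that, within a bounded set, the oscillation of $G$ over intervals of length $\delta$ lies between two positive constants. With $Z$ and $w$ as above,
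$$
\operatorname{osc}_ZG=t^n\operatorname{osc}_{w(Z)}G .
$$
This again gives (9), and hence 2. □

In [2] it is shown that on a non-neutral matching interval $h$ is monotone and $\lambda$ is strictly monotone. It is conjectured there that $h$ is strictly monotone too. Theorem 1 proves this for $s\ge\phi$.

## 4. End-points of the plateaus

Let $P=(c_1,c_2)$ be a plateau and let $e$ be one of its end-points. In this section we define $f_e(e)=Re$ if $e=c_2$, and $f_e(e)=Le$ if $e=c_1$. With this convention, the equation for the letter used at any point holds in a neighbourhood of that point.

**Theorem 2.** *For every $s>1$, at least one of the points $Le$, $Re$ has a finite $f_e$-orbit. Consequently $e$, and the corresponding value of $\beta$, lie in $\mathbb Q(s)$. If $s\ge\phi$, both orbits are finite, so $f_e$ is a Markov map.*

The assertion about $\mathbb Q(s)$ follows from the first one. Indeed, a periodic point is the fixed point of an affine map with coefficients in $\mathbb Z[s]$ and slope different from $1$.

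Derivatives of $H$ are taken in the sense of distributions. Let $\Lambda$ be the set of points having no neighbourhood on which $H''$ is constant. We have $H''=H''\circ L$ on $(-\infty,c_2)$ and $H''=-s\,H''\circ R$ on $(c_1,\infty)$. So $\Lambda$ satisfies (8) with $J=P$. We distinguish two cases.

### 4.1. The case $\Lambda\ne\mathbb R$

Let $K\supset P$ be the gap given by Lemma 4, let $q$ be the value of $H''$ on $K$, and let $c\in P$. An interval in $K$ to the right of $c$ returns into $K$ by a word $w$ containing $R$. Thus $q=(-s)^{r(w)}q$, and $q=0$. Every gap contains an interval that is mapped into $K$, so $H''=0$ on all gaps.

In particular $H'$ is constant on $K$. If $|K|>1$, the $L$-equation would give $\theta=0$. So $|K|\le1$, and differentiating the equations along $A$ and $B$ gives
$$
r(A)=\theta|A|,\qquad r(B)=\theta|B| .
$$
If $s\ge\phi$, Lemma 4(d) then gives $A=LRL^i$ and $B=RL^{i+1}$. Hence $B(c)-A(c)=s+1$, although both points lie in $\overline K$. So the present case requires $s<\phi$.

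Since $E$ is not affine near $e$, one of the points $Le,Re$ belongs to $\Lambda$. Call it $z$. It is an end-point of a gap, because $L(P)$ and $R(P)$ miss $\Lambda$. By (8), the same is true of every point of its $f_c$-orbit.

Given such a point, iterate a small adjacent interval in the gap until it contains $c$. At that moment the point is in $\partial K$. So the orbit of $z$ visits $\partial K$ infinitely often, and is finite. It avoids $P$, so it is also the $f_e$-orbit of $z$. This settles the first case.

### 4.2. The case $\Lambda=\mathbb R$

Call $(u,v)$ an *$\ell$-pair* if the function $z\mapsto H(v+z)-H(u+z)$ is affine on $(0,\ell)$ or on $(-\ell,0)$, but is not affine in any neighbourhood of $0$. The corresponding open intervals adjacent to $u$ and $v$ are the *intervals* of the pair. An $\ell$-pair is also an $\ell'$-pair for every $\ell'<\ell$.

The next lemma is in the spirit of the weak separation condition for self-similar measures [10].

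**Lemma 5.** *For each $\ell>0$, a bounded set contains only finitely many $\ell$-pairs.*

*Proof.* Otherwise there are distinct $\ell$-pairs $(u_n,v_n)\to(u,v)$ whose intervals are all on the same side, say the right. Put $d_n=v_n-u_n$. The function $H(\cdot+d_n)-H$ is affine on $(u_n,u_n+\ell)$ but not near $u_n$. So $d_n=d_m$ is impossible when $0<|u_n-u_m|<\ell$. Hence the $d_n$ are eventually distinct.

Let $\chi$ be a test function supported in $(u,u+\ell)$. The smooth function $d\mapsto\langle H''(\cdot+d),\chi\rangle$ takes the same value at $d_n$ for all large $n$. Its derivative therefore vanishes at $d=v-u$. Thus $H'''=0$ on $(v,v+\ell)$, contrary to $\Lambda=\mathbb R$. □

The equations for $H$ allow two moves on an $\ell$-pair.

- If one coordinate and its interval lie in $(-\infty,c_2)$, applying $L$ to that coordinate gives an $\ell$-pair.
- If both coordinates and their intervals lie in $(c_1,\infty)$, applying $R$ to both gives an $s\ell$-pair.

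Suppose each coordinate is given an itinerary. A *round* consists of applying $L$ to each coordinate until its next letter is $R$, and then applying $R$ to both.

To obtain a first pair, let $f$ be either $f_e$ or $f_c$ with $c\in P$. Let $U=L^jR$ consist of $L$ followed by the $f$-itinerary of $Le$ up to its first $R$. Near $e$,
$$
E=-\tfrac1s(H\circ R-H\circ U)+\text{an affine function}.
$$
By Lemma 3, $(U(e),Re)$ is an $\ell$-pair for all small $\ell$.

*Step 1: orbits under an interior map.* Fix $c\in P$ and $\delta$ with $0<2\delta<\operatorname{dist}(c,\partial P)$. When $\ell\le\delta$, every round along $f_c$-itineraries is allowed, and it produces an $\ell$-pair again. By Lemma 5, the $f_c$-orbits of $Le$ and $Re$ are finite. So the $f_c$-orbit $O$ of $e$ is finite.

*Step 2: separation.* We claim that there is $\kappa\in(0,1)$ such that every $\ell$-pair in a given bounded set, with $\ell\le\delta$ and $u\ne e$, satisfies
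$$
|u-e|\ge\kappa\ell. \tag{10}
$$
We may assume $|u-e|<\ell$. Choose $r\ge0$ with $\delta/s<\ell s^r\le\delta$. Perform $r$ rounds, in which $v$ follows its own $f_c$-itinerary and $u$ follows that of $e$. These rounds are allowed, since the images of $u$ and of its interval stay within $2\delta$ of the corresponding images of $e$.

The result is a $(\delta/s)$-pair $(u',v')$ in a fixed bounded set. So $u'$ belongs to a fixed finite set. Moreover $|u'-e'|=s^r|u-e|\neq0$ for some $e'\in O$. Thus $s^r|u-e|$ is bounded below, which gives (10). By symmetry, (10) also holds for $v$.

*Step 3: orbits under $f_e$.* Now perform rounds along $f_e$-itineraries, reducing $\ell$ to $\delta$ whenever it exceeds $\delta$. If the interval of a coordinate about to be moved contains $e$, first shorten $\ell$ so that this interval ends at $e$. We call this a *cut*. With these rules all moves are allowed. By (10), a cut multiplies $\ell$ by at least $\kappa$.

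Choose $m$ with $\kappa^2s^m\ge1$. A block of $m$ rounds applies at most $N$ letters to each coordinate, for some fixed $N$. There is $\varepsilon\in(0,\delta)$ with the following property: no word of length at most $N$ maps an open interval with end-point $e$ and length less than $\varepsilon$ to an interval containing $e$. Indeed, each of these finitely many words either fixes $e$ or moves it a definite distance.

Suppose a block starts with $\ell<\varepsilon s^{-m}$. Then $\ell$ stays below $\varepsilon$, and each coordinate is cut at most once. The final length is at least $\kappa^2s^m\ell\ge\ell$. Any other block ends with length at least $\kappa^{2N}\varepsilon s^{-m}$.

So the lengths at the ends of blocks are bounded below. By Lemma 5, only finitely many pairs occur at those times, and both $f_e$-orbits are finite. This completes the proof of Theorem 2. □

## 5. Exact plateaus

### 5.1. A recursion for the defect

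Fix $c$. Let $\nu$, $\nu^+$ and $\nu^-$ be the distributional derivatives of the continuous functions
$$
E/\theta,\qquad E\mathbf 1_{[c,\infty)}/\theta,\qquad E\mathbf 1_{(-\infty,c]}/\theta .
$$
Thus $\nu=\nu^++\nu^-$. If one of these distributions equals the same constant on both sides of a point, it equals that constant near the point.

For a word $w=\sigma_1\dots\sigma_n$, define
$$
S(w)=\sum_{\substack{1\le j<n\\ \sigma_{j+1}=L}}\nu^+\circ w_j-\sum_{\substack{1\le j<n\\ \sigma_{j+1}=R}}\nu^-\circ w_j .
$$

**Lemma 6.** *If the words $U=L\cdots$ and $V=R\cdots$ define the same affine map, then*
$$
\nu=|U|-|V|+S(V)-S(U).
$$

*Proof.* On the whole line we have
$$
H'\circ L=H'+\theta-\theta\nu^+,\qquad H'\circ R=H'+\theta-1+\theta\nu^- .
$$
Use these identities to expand $H'\circ U=H'\circ V$, and note that $r(U)=r(V)$. □

### 5.2. Integer slopes

Let $s\ge2$ be an integer. Following [2], we use the parameter
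$$
\gamma=c+1=1-\frac{\beta}{2(s+1)} .
$$
Put $g(y)=-sy \bmod 1$ and $\omega(y)=s-1-\lceil sy\rceil$.

Let $\xi\in(0,1)$ be a multiple of $s^{-k-1}$, with $k\ge0$ minimal, and write $\xi_j=g^j(\xi)$. Call $\xi$ *admissible* if $\xi_j>\xi$ for $1\le j\le k$. Call it *neutral* if
$$
\sum_{j=0}^k(-1)^j\omega(\xi_j)=0 .
$$
Let $n_e$ and $n_o$ be the even and the odd member of $\{k+1,k+2\}$. Define
$$
\xi^*=\frac{\xi}{1-s^{-n_e}},\qquad W_\xi=\left(\xi-\xi^*s^{-n_o},\ \xi^*\right).
$$
For admissible $\xi$, these are the interiors of the tuning windows of [2], written in terms of $g$.

**Theorem 3.** *For integer $s\ge2$, the plateaus of the Lyapunov exponent, and those of the topological entropy, are exactly the intervals $W_\xi$ that are maximal under inclusion among those with $\xi$ admissible and neutral.*

Constancy on these windows was shown in [2]. The new assertion is that there are no other plateaus and that none extends beyond its window. Appendix A proves both directions. Maximality is a finite test, since a larger window must come from a smaller value of $k$.

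For example, let $s=2$. The point $\xi=1/2$ gives the plateau $2<\beta<5$. The point $\xi=7/64$ has successive images $25/32,\ 7/16,\ 1/8,\ 3/4,\ 1/2$, so it is admissible and neutral. Its window is $(125/1152,\,1/9)$. A larger window could only come from $1/2$, $1/4$, $1/8$, $1/16$ or $3/32$. The windows of the first two miss it, and the last three are not neutral. So $16/3<\beta<1027/192$ is another plateau.

### 5.3. Quadratic slopes

**Theorem 4.** *Let $k,l\ge1$ be integers with $l\ne k+1$, and let $s$ be the positive root of $s^2=ks+l$. Then*
$$
2(s+1-k)<\beta<2(s+1-k)+\frac{2k(s+1)}{s^3}
$$
*is a plateau of both the Lyapunov exponent and the topological entropy.*

For $k=l=1$ this is the golden mean plateau $1+\sqrt5<\beta<2\sqrt5$. Its right end-point exceeds the bounds $4$ and $2\phi+1$ reached in [1] for the two quantities.

The theorem covers every quadratic algebraic integer $s>1$ whose conjugate lies in $(-s,0)$. An example is $s=(1+\sqrt{13})/2$, which is not a Pisot number. So plateaus are not confined to Pisot slopes, contrary to a conjecture in [1] and in line with the abundance of slopes found in [3].

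## 6. Discussion

Throughout a plateau, a single continuous function satisfies both branch equations on the interval swept out by the discontinuity. This forces the orbit of any given point to use the expanding branch the same number of times, up to a bounded error, for any two parameters in the plateau. The plateau stops where a local symmetry of this function stops, and finiteness of these symmetries makes the end-points arithmetic.

The following questions are not settled here.

- For $1<s<\phi$, is every interval of constant topological entropy contained in a Lyapunov plateau? Our proof applies whenever the kneading series is nowhere locally constant.
- Theorem 2 gives a necessary condition on end-points. Is there a complete list like that of Theorem 3 for non-integer slopes?
- Does every Pisot slope have a plateau?

## Appendix A. Proof of Theorem 3

By Theorem 1 it suffices to treat $\lambda$. We show that every plateau is a neutral admissible window, and that every such window lies in a plateau. Together these statements give the theorem. Put $p=s/(s+1)$.

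### A.1. The recursion

The words $LRL^s$ and $R$ define the same map, so Lemma 6 gives
$$
\nu(x)=s+1+\nu^-(x+1)-\sum_{j=1}^s\nu^+(-sx-j). \tag{A.1}
$$
If $\gamma>p$, this gives $\nu=s+1$ near $c$. If $\gamma<0$, the relation $LRR=RRL^{s^2}$ similarly gives $\nu=1-s^2$ near $c$. By Lemma 3, all plateaus lie in $0\le\gamma\le p$.

Fix a base parameter $\gamma=b\in(0,p]$. Put $\eta(y)=-\nu(y-1)/(s+1)$, and define $\eta^+$ from $\nu^+$ in the same way. Thus $\eta^+=0$ below $b$, and $\eta^+=\eta$ above $b$.

By (A.1), $\nu=s+1$ on $(0,\infty)$. Now take $x=y-1$ with $y\in(d/s,(d+1)/s)$ and $0\le d<s$. In the sum in (A.1), exactly $s-d-1=\omega(y)+1$ arguments are positive, one equals $g(y)-1$, and the rest are less than $-1$. Hence
$$
\eta=\omega-\eta^+\circ g\qquad\text{on each interval }(d/s,(d+1)/s). \tag{A.2}
$$

Apply (A.2) once on the left of $d/s$ and twice on the right. On the right we use $g(y)>1-b/s\ge p\ge b$ and $\omega(g(y))=-1$. This gives
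$$
\eta(y)=s-1-d-\eta^+(d-sy),\qquad \tfrac{d-1}s<y<\tfrac ds,\quad 1\le d<s, \tag{A.3}
$$
$$
\eta(y)=s-1-d+\eta^+(s^2y-sd),\qquad \tfrac ds<y<\tfrac ds+\tfrac b{s^2},\quad 0\le d<s. \tag{A.4}
$$
If $\eta^+=\eta$ near $b$, then (A.4) also holds slightly beyond its right limit. In any case, for $1\le d<s$,
$$
\eta=\omega(d/s)\quad\text{on}\quad V_d=\left(\frac{d-b}{s},\ \frac ds+\frac b{s^2}\right). \tag{A.5}
$$

### A.2. Every plateau is a window

Let $P=(a,b)$ be a plateau, and take $b$ as the base parameter. By Lemma 3, $P$ is a maximal interval of constancy of $\eta$, with value $0$. Also $\eta^+=\eta$ on $(a,\infty)$, and $\eta^+$ is not constant in any neighbourhood of $b$.

By (A.3) and (A.4), each $V_d$ is therefore a maximal interval of constancy of $\eta$. Formula (A.4) with $d=0$ gives $\eta=s-1$ just to the right of $0$, so $a>0$.

Put $P_0=P$. Suppose that $P_j$ is a maximal interval of constancy of $\eta$ whose closure lies in $(0,1)$ and contains no point $d/s$. By (A.2), $P_{j+1}=g(P_j)$ is a maximal interval of constancy of $\eta^+$, with closure in $(0,1)$. Since $\eta^+$ is constant on $(-\infty,b)$, we must have $P_{j+1}\subset(b,1)$. As $\eta^+=\eta$ on $(a,\infty)$, the interval $P_{j+1}$ is also maximal for $\eta$.

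Lengths grow by the factor $s$, so there is a first $k$ such that $\overline{P_k}$ contains some $d/s$. By maximality, $P_k=V_d$. Let $\xi\in P$ be the point with $g^k(\xi)=d/s$.

Then $\xi_j>b>\xi$ for $1\le j\le k$, so $\xi$ is admissible. By (A.2) and (A.5), the value of $\eta$ on $P$ is $\sum_{j\le k}(-1)^j\omega(\xi_j)$, so $\xi$ is neutral. Finally, pulling $V_d$ back by $g^k$ gives
$$
P=(\xi-bs^{-n_o},\ \xi+bs^{-n_e}).
$$
Its right end-point is $b$. So $b=\xi^*$ and $P=W_\xi$.

### A.3. Every neutral admissible window lies in a plateau

Let $\xi$ be admissible and neutral, and put $b=\xi^*$. We have $b\le1$, with equality only if $k$ is odd and $\xi=1-s^{-k-1}$. In that case $\xi_1=s^{-k}<\xi$, so in fact $b<1$.

Thus $\overline{W_\xi}$ lies within distance less than $s^{-k-1}$ of $\xi$. It follows that $g^j$ is affine on it for $j\le k$, and that $\xi_j>b$ for $1\le j\le k$. We also have $b\le p$. For $k=0$ this follows from $\xi\le(s-1)/s$, and for $k\ge1$ from $b<\xi_k\le(s-1)/s$.

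Put $P_j=g^j(W_\xi)$, so that $P_k=V_d$ with $d=s\xi_k$. The point $b$ satisfies $g^{n_e}(b)=b$. Its orbit consists of $b$, one end-point of each of $P_1,\dots,P_k$, and possibly the point $1-b/s\ge b$.

We claim that $P_j\subset(b,1)$ for $1\le j\le k$. Otherwise let $z<b$ be the smallest of the end-points of these intervals. It has the form $z=\xi_j-bs^{-m}$, where $m$ is the odd member of $\{k-j+1,k-j+2\}$.

On $[z,\xi_j]$, which contains $b$, we have $g^m(y)=s^m(\xi_j-y)$. So $z'=g^m(b)$ satisfies
$$
b-z'=s^m(b-z)>b-z .
$$
Then $z'<z$ lies on the orbit of $b$, which contradicts the choice of $z$. This proves the claim.

With base parameter $b$, we now have $\eta^+=\eta$ on $P_1,\dots,P_k$. By (A.2) and (A.5), $\eta=\sum_{j\le k}(-1)^j\omega(\xi_j)=0$ on $W_\xi$. Lemma 3 shows that $\lambda$ is constant there. □

## Appendix B. Proof of Theorem 4

Let $A=LRL^{k-1}$, and take as base parameter its fixed point
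$$
c=\frac{k-1-s}{s+1}.
$$
Since $s^2=ks+l$, the words $U=AA$ and $V=RRL^{k+l-1}$ both define the map $x\mapsto s^2x+k+l-1$. Put $\Delta=|U|-|V|=k+1-l\ne0$.

Write $\nu$ and $\nu^\pm$ as functions of $y=x-c$. In this coordinate $A$ is $y\mapsto-sy$, and $R$ is $y\mapsto1+l/s-sy$. Thus
$$
S(V)=-\nu^-(1+l/s-sy)+\sum_{j=1}^{k+l-1}\nu^+(s^2y-j),
$$
$$
S(U)=-\nu^-(1+y)+\sum_{j=0}^{k-1}\nu^+(-sy-j)-\nu^-(1-sy)+\sum_{j=1}^{k-1}\nu^+(s^2y-j).
$$
For $|y|<1/s$, the terms in $\nu^-$ vanish, as do the terms $\nu^+(-sy-j)$ with $j\ge1$. Lemma 6 becomes
$$
\nu(y)=\Delta-\nu^+(-sy)+\sum_{j=k}^{k+l-1}\nu^+(s^2y-j).
$$

Note that $k/s^2<1/s$, because $s>k$. For $y>0$ we read off that $\nu=\Delta$ on $(0,k/s^2)$, and then that $\nu=2\Delta$ immediately to the right of $k/s^2$.

For $y<0$ the formula reduces to $\nu(y)=\Delta-\nu(-sy)$. So $\nu=0$ on $(-k/s^3,0)$, and $\nu=-\Delta$ immediately to the left of $-k/s^3$.

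By Lemma 3, $(c-k/s^3,c)$ is a plateau. By (2), it corresponds to the stated range of $\beta$. Since $s\ge\phi$, Theorem 1 shows that it is also a plateau of the topological entropy. □
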